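\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_{\prec}}
\newcommand{\Wt}{\widetilde W}
\DeclareMathOperator{\av}{av}

\title{Mutational meltdown in density-dependent diploid populations: the time to extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the accumulation of slightly deleterious, partially recessive mutations in a diploid birth-and-death process with competition and Mendelian reproduction. The population size and the number of unlinked loci are of order $K$, and each mutation has an effect of order $1/K$. The number of new mutations per birth is of order one, so that many mutations segregate simultaneously. We prove that, on the time scale $K$, the allele frequencies and the population size converge to a nonlinear Wright--Fisher equation, in which the load lowers the population size and the population size sets the strength of genetic drift. Our main result is that, if back mutation is weak enough, the extinction time divided by $K$ converges in probability to the lifetime $T_*$ of this equation. Without back mutation, $T_*$ is finite as soon as the fully mutated genotype is inviable. With back mutation and dominance coefficients at least $1/3$, an exact criterion separates meltdown from persistence. We also compute $T_*$ in the limit of rare mutations.
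\end{abstract}

\section{Introduction}

The purpose of this article is to prove that the accumulation of slightly deleterious mutations can drive a sexual population to extinction, and to determine when this happens. The mechanism is known as the extinction vortex, or mutational meltdown \citep{GS,LG,Lande,LCB}: mutations reduce the population size, and a smaller population is less able to eliminate them. Building on \citet{CL}, \citet{Coron} exhibited this feedback in an individual-based diploid model. She proved that the fixation rate of a deleterious mutation increases with the death rate, to first order in the effect of the mutation and for small fecundity (see \citet{CMPR} for numerical results). In that work one mutation segregates at a time, and the population is prevented from dying out. To our knowledge, the extinction of a large sexual population with many segregating mutations has only been treated by simulation, or by approximations that assume independent loci \citep{Lande,LCB,WGP,SOB}.

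We keep the birth and death mechanism of \citet{Coron}, but we allow extinction and we do not assume that mutations are rare (Section \ref{model}). We first show that the population follows a deterministic nonlinear equation (Theorem \ref{limit}), with no smallness assumption on the fecundity or on the product of population size and selection coefficient. This equation becomes singular at a time $T_*$ if its population size vanishes. We then follow the stochastic process through the singularity, and prove that its extinction time is asymptotic to $KT_*$ (Theorem \ref{main}). The proofs are in Section \ref{proofs}. In Section \ref{vortex} we determine when $T_*$ is finite, and we show that the feedback worsens with the death rate and with competition (Theorem \ref{thmvortex}). Our results are restricted to unlinked loci and to effects of the order of the inverse population size.

The closest limit theorems that we know are those of \citet{Coron2}, for one diploid locus and a varying population size, and of \citet{CLS}, who obtain a McKean--Vlasov equation from a multilocus diffusion with fixed population size and strong recombination. Here the number of loci is comparable to the number of individuals. The total effect of the random associations between loci is then a priori as large as that of direct selection, and we must show that it averages out, even while the population collapses. We use two known devices. The first is the decomposition of genotypes into Mendelian sampling terms along the pedigree, as in the infinitesimal model \citep{BEV}. The second is a perturbed test function, which expresses the quasi-linkage equilibrium of \citet{Kimura65}.

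\section{Presentation of the model}\label{model}

We fix $b>d\geq0$, $c>0$, $u>0$ and $v\geq 0$. The genome has $K$ loci, each with a wild allele $0$ and a deleterious allele $1$. Locus $\ell$ has a type $\theta_\ell=(\alpha_\ell,\kappa_\ell)$ in a compact set $\Theta\subset(0,\infty)^2$, and we assume that $K^{-1}\sum_\ell\delta_{\theta_\ell}$ converges to a law $\nu$. Products of vectors of $\mathbb R^K$ are taken coordinatewise, and $\la f\ra=K^{-1}\sum_\ell f_\ell$.

Individual $i$ carries two haplotypes $g_i,g_i'\in\{0,1\}^K$. Its genotype is $x_i=(g_i+g_i')/2$ and its load is
\[
W_i=w(g_i,g_i'),\qquad w(g,g')=\la\alpha(g+g')+\kappa gg'\ra .
\]
Thus locus $\ell$ costs $\alpha_\ell/K$ to a heterozygote and $(2\alpha_\ell+\kappa_\ell)/K$ to a mutant homozygote. These are the parameters $\delta$ and $\delta'$ of \citet{Coron}. The dominance coefficient $\alpha_\ell/(2\alpha_\ell+\kappa_\ell)$ lies in $(0,1/2)$.

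A population of size $N\geq2$ evolves as follows.
\begin{itemize}
\item Individual $i$ dies at rate $D_i=d+c(N-1)/K+W_i$.
\item Births occur at total rate $bN$. Two distinct parents are chosen uniformly, and each independently transmits one haplotype. If the parent has genotype $x$, this haplotype has independent coordinates with means $x_\ell+m(x_\ell)/K$, where $m(p)=u(1-p)-vp$.
\end{itemize}
The second rule describes Mendelian segregation with free recombination, followed by mutations $0\to1$ with probability $u/K$ and $1\to0$ with probability $v/K$. We start from $\lfloor Kn_0\rfloor$ mutation-free individuals, where $n_0=(b-d)/c$. Individuals are self-incompatible, so the extinction time is
\[
\mathcal T_K=\inf\{t:N_t\leq1\},
\]
and the process is stopped at that time.

\medskip
\noindent\textbf{Notation:} $\LL$ is the generator of the process, and $\av_i$ denotes the average over living individuals. We set $p=\av_ix_i$, $q=1-p$, $y_i=x_i-p$, $\overline W=\av_iW_i$ and $\overline D=\av_iD_i$. We also set
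\[
\lambda(\theta,p)=2\alpha p+\kappa p^2,\quad a(\theta,p)=\alpha+\kappa p,\quad \bar a=\max_\Theta(\alpha+\kappa),\quad\lambda_1=\int(2\alpha+\kappa)\,d\nu .
\]
A \emph{test function} is a function $\varphi(\theta,p)$ that is polynomial in $p$ with coefficients continuous in $\theta$. Primes on test functions denote derivatives in $p$. Inside $\la\cdot\ra$, $\varphi$ stands for the vector $(\varphi(\theta_\ell,p_\ell))_\ell$. The genetic diversity, the Hardy--Weinberg load and the growth rate at low density are
\[
H=\la pq\ra,\qquad\Lambda=\la\lambda\ra=w(p,p),\qquad r=b-d-\Lambda .
\]

\section{Large population limit and extinction time}

\subsection{The limiting equation}

For $n>0$, let
\[
\G_n\varphi=(bm-apq)\varphi'+\frac b{2n}\,pq\,\varphi''.
\]
We consider a type $\theta$ with law $\nu$ and a frequency $P_t\in[0,1]$ such that
\begin{equation}\label{MV}
\begin{aligned}
dP_t&=\big[bm(P_t)-a(\theta,P_t)P_t(1-P_t)\big]dt+\sqrt{bP_t(1-P_t)/n(t)}\;dB_t,\\
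c\,n(t)&=b-d-\E\lambda(\theta,P_t).
\end{aligned}
\end{equation}
The law $\mu_t$ of $(\theta,P_t)$ satisfies, for all test functions,
\begin{equation}\label{weak}
\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mu_s(\G_{n(s)}\varphi)\,ds .
\end{equation}
The following proposition is proved in Appendix \ref{app}.

\begin{prop}\label{wp}
Let $\mu_0$ be a law on $\Theta\times[0,1]$ with first marginal $\nu$.
\begin{description}
\item[$(i)$] For each measurable $n:[0,t_1]\to(0,n_0]$ bounded away from $0$, Equation \eqref{weak} has exactly one solution among flows of probability measures. If $\tilde\mu$ is the solution associated with $\tilde n$, then for every test function $\varphi$,
\[
|\mu_t(\varphi)-\tilde\mu_t(\varphi)|\leq C_{\varphi,t_1}\int_0^t|1/n(s)-1/\tilde n(s)|\,ds .
\]
\item[$(ii)$] If $\mu_0(\lambda)<b-d$, then \eqref{MV} has a unique maximal solution with $n$ continuous and positive, defined on an interval $[0,T_*)$. If $T_*<\infty$, then $\liminf_{t\uparrow T_*}n(t)=0$.
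\end{description}
\end{prop}

Unless stated otherwise, $n$, $\mu$ and $T_*\in(0,\infty]$ refer to the initial condition $P_0=0$.

\subsection{Main results}

Let $\mu^K_t=K^{-1}\sum_\ell\delta_{(\theta_\ell,p_\ell(Kt))}$.

\begin{thm}\label{limit}
For every $t_1<T_*$, the process $(N_{Kt}/K,\mu_t^K)$ converges in probability to $(n(t),\mu_t)$, uniformly on $[0,t_1]$, as $K\to\infty$.
\end{thm}

For the extinction time we need to know that, when the load is just lethal, mutation on balance adds to it:
\begin{equation}\label{M}
\mu(am)>0\ \text{ for every law $\mu$ on $\Theta\times[0,1]$ with first marginal $\nu$ and }\mu(\lambda)=b-d. \tag{M}
\end{equation}
Since $ap\leq\lambda$ and $\lambda(\theta,1)-\lambda(\theta,p)\leq(2+\kappa/\alpha)\,aq$, this holds whenever
\[
u\,(\lambda_1-b+d)>v\,(b-d)\big(2+\max_\Theta\kappa/\alpha\big).
\]
In particular it holds if $v=0$ and $\lambda_1>b-d$.

\begin{thm}\label{main}
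Under \eqref{M},
\[
\mathcal T_K/K\longrightarrow T_*\qquad\text{in probability, in }(0,\infty],\text{ as }K\to\infty .
\]
\end{thm}

The extinction time is therefore asymptotically deterministic when $T_*<\infty$. \citet{LG} reported a small coefficient of variation of the extinction time in their models of meltdown.

\section{Proofs of Theorems \ref{limit} and \ref{main}}\label{proofs}

Let $R=(\log K)^2$. We write $X\prec Y$, or $X=\Op(Y)$, if $|X|\leq(\log K)^CY$ for some constant $C$ and all large $K$. Constants may depend on the parameters and on the test functions. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $o(K^{-j})$ for every $j$.

When $N\geq3n_0K/2$, all death rates exceed $b+(b-d)/3$. By comparison with a random walk, w.o.p.\ $N_t\leq2n_0K$ for all $t\leq K^2$, and at most $K^4$ individuals are born by time $K^2$. We only consider times $t\leq K^2\wedge\mathcal T_K$. All martingales are implicitly stopped at the first failure of a bound already shown to hold w.o.p. We set
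\[
\zeta=K^2\wedge\inf\big\{t:N_t\leq K^{1/20}\text{ or }\min_iD_i(t)<b-1/R\big\}.
\]

\subsection{Pedigree estimates}

Fix a time $s$. The haplotypes present at time $s$ are called \emph{founders}, and those born later are called \emph{new}. Haplotypes are labelled by their order of birth, the two haplotypes of a newborn being drawn one after the other. If $\gamma$ is transmitted by a parent with genotype $x$, let $\xi_\gamma=\gamma-x$.

From a haplotype $g$, follow a random line of ancestry: at each step move to one of the two haplotypes of the transmitting parent, chosen by a fair coin, and stop at a founder. Let $\pi_g(\gamma)$ be the probability, given the pedigree, that this line visits $\gamma$, with $\pi_g(g)=1$. By induction on births,
\begin{equation}\label{dec}
g=z_g+\sum_{\gamma\text{ new}}\pi_g(\gamma)\,\xi_\gamma,\qquad z_g=\sum_{\gamma\text{ founder}}\pi_g(\gamma)\,\gamma .
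\end{equation}
The vector $z_g$ is a convex combination of founders. We define the kinship
\[
\Gamma(g,g')=\sum_{\gamma\text{ new}}\pi_g(\gamma)\pi_{g'}(\gamma).
\]
Finally, let $M_{s,t}$ be $1/K$ plus the maximum of $\la x_i(1-x_i)\ra$ over the individuals alive at some time in $[s,t]$.

The first lemma holds whatever the population size.

\begin{lem}\label{expansion}
Fix $k\geq1$ and a deterministic vector $f$ with bounded entries. W.o.p., for all $s\leq t$ and all haplotypes $g,g',g^1,\dots,g^k$ present at time $t$ (not necessarily distinct), with $J=t-s+R$ and $M=M_{s,t}$,
\begin{align}
&\sum_{\gamma\text{ new}}\pi_g(\gamma)\leq CJ,\label{depth}\\
&\la fg^1\cdots g^k\ra-\la fz_{g^1}\cdots z_{g^k}\ra\prec J^k\Big(\sqrt{M/K}+M\sum_{i<j}\Gamma(g^i,g^j)\Big),\label{prod}\\
&w(g,g')\geq w(z_g,z_{g'})-(\log K)^CJ^2\sqrt{M/K}.\label{minpr}
\end{align}
\end{lem}

\begin{proof}
Each individual becomes a parent at rate $2b$. The expected number of lines of $j$ successive births in a given interval of length $J$ is thus at most $2n_0K(2bJ)^j/j!$. This is at most $2n_0K2^{-j}$ when $j\geq(4eb+1)J$. A union bound over intervals with integer endpoints shows that w.o.p.\ every line of ancestry contains at most $CJ$ new haplotypes, which gives \eqref{depth}.

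Consider the birth of a haplotype $\gamma$ from a parent with genotype $x$, and let $M_\gamma=1/K+\la x(1-x)\ra$. Given the past, the coordinates of $\xi_\gamma$ are independent, with means $O(1/K)$ and variances $x_\ell(1-x_\ell)+O(1/K)$. Let $F$ be the product of $f$ and at most $k-1$ factors, each of which is an earlier haplotype $\gamma'$ or its vector $\xi_{\gamma'}$. There are polynomially many choices of $(\gamma,F)$. By Bernstein's inequality, w.o.p.\ and for all of them,
\begin{equation}\label{bern}
\la F\xi_\gamma\ra\prec\sqrt{M_\gamma/K},\qquad\la|\xi_\gamma|\ra\prec M_\gamma .
\end{equation}

Now insert \eqref{dec} into $\la fg^1\cdots g^k\ra$, expand, and write each $z_{g^i}$ as a combination of founders. Consider a term containing at least one factor $\xi$. If the indices of its factors $\xi$ are distinct, we apply the first bound of \eqref{bern} to the youngest one. By \eqref{depth}, these terms have total weight at most $(CJ)^k$. If the factors coming from $g^i$ and $g^j$ have the same index, we apply the second bound. These terms have total weight at most $(CJ)^{k-2}\Gamma(g^i,g^j)$. This proves \eqref{prod}.

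In the same expansion of $w(g,g')$, the terms with a repeated index are positive multiples of $\la\kappa\xi_\gamma^2\ra\geq0$. Dropping them gives \eqref{minpr}.
\end{proof}

\begin{lem}\label{pedigree}
W.o.p., the following holds for all integers $s\geq0$ and all $t\in[s,s+3R]$ with $t\leq\zeta$, where $g$, $g'$ and $i$ range over the population at time $t$.
\begin{description}
\item[$(i)$] $\max_g\sum_{g'}\Gamma(g,g')\prec1$ and $\sum_i\Gamma(g_i,g_i')\prec1$.
\item[$(ii)$] If $t\geq s+R$ or $s=0$, every $z_g$ is within $K^{-2}$, in supremum norm, of a vector $Z\in[0,1]^K$ that depends on $s$ but not on $t$.
\end{description}
\end{lem}

\begin{proof}
$(i)$ For a new haplotype $\gamma$, let $V=\sum_g\pi_g(\gamma)$, the sum being over the current population. It starts from $1$ and has jumps of size at most $2$. Births increase it at mean rate $bV$. Before $\zeta$, deaths decrease it at mean rate at least $(b-1/R)V$. Hence, for $0<\vartheta\leq1/2$,
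\[
\LL e^{\vartheta V}\leq\vartheta Ve^{\vartheta V}(3b\vartheta+1/R).
\]
With $\vartheta_t=R^{-1}e^{-(3b+1)(t-s)/R}$, the stopped process $e^{\vartheta_tV_t}$ is therefore a supermartingale. So w.o.p.\ $V\leq R^2$ until time $(s+3R)\wedge\zeta$, for all $\gamma$. Since $\sum_{g'}\Gamma(g,g')=\sum_\gamma\pi_g(\gamma)V(\gamma)$, the first bound follows from \eqref{depth}.

If $i$ is alive at time $s$, then $\Gamma(g_i,g_i')=0$. If $i$ is born later, $\Gamma(g_i,g_i')$ is the mean kinship between a haplotype of one parent and a haplotype of the other. By the first bound it is $\prec1$, and its mean over the choice of the parents is $\prec1/N$. The sum of these quantities over all births in $[s,t]$ has jumps $\prec1$ and compensator $\prec1$. By the exponential martingale inequality, it is $\prec1$ w.o.p.

$(ii)$ If $s=0$, all $z_g$ vanish. Otherwise let $\bar z_i=(z_{g_i}+z_{g_i'})/2$ and $\bar z=\av_i\bar z_i$. With the Euclidean norm, set
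\[
Y_1=\sum_i|\bar z_i-\bar z|^2,\qquad Y_2=\sum_i|z_{g_i}-z_{g_i'}|^2,\qquad Y_0=Y_1+Y_2/32 .
\]
The two haplotypes of a child of $i$ and $j$ have $z$-values $\bar z_i$ and $\bar z_j$. So births increase $Y_1$ at mean rate at most $bY_1/2$, and $Y_2$ at mean rate at most $4bY_1$. A death decreases each sum by at least the term of the dying individual. Before $\zeta$ we get
\[
\LL Y_0\leq\tfrac58bY_1-(b-1/R)Y_0\leq-\tfrac14 bY_0 .
\]
Since $Y_0\leq CK^2$ at time $s$, w.o.p.\ either $\zeta<s+R$ or $Y_0\leq K^{-5}$ at time $s+R$. We take $Z=\bar z$ at that time. All later $z_g$ are convex combinations of those present at time $s+R$.
\end{proof}

We now express these estimates in terms of the current state only. Let
\[
h=H+1/K,\qquad\omega=\sqrt{h/N},\qquad\eps=\sqrt{h/K}+h/N .
\]
Note that $\eps\leq C\omega\leq C'N^{-1/2}$, $\eps\leq2h$ and $\omega^2\leq\eps$.

\begin{prop}\label{regular}
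Fix a finite family of test functions $\psi$. W.o.p., for all $t\leq\zeta$,
\begin{align}
&\max_i|\la\psi y_i\ra|\prec\eps,\qquad\max_i\la|y_i|+x_i(1-x_i)\ra\prec h,\label{R1}\\
&\av_{i,j}\la\psi y_iy_j\ra^2\prec\omega^2,\qquad\av_i(W_i-\Lambda)^2\prec\omega^2,\label{R2}\\
&\av_i\la\psi(y_i^2-pq/2)\ra\prec\eps,\qquad\overline W-\Lambda\prec\eps,\label{R3}\\
&w(g,g')\geq\Lambda-(\log K)^C\eps\quad\text{for all haplotypes $g,g'$ present}.\label{R4}
\end{align}
\end{prop}

We call a state \emph{regular} if $K^{1/20}-1\leq N\leq2n_0K$ and these bounds hold. The family is always taken to contain the finitely many test functions used in the argument at hand.

\begin{proof}
Define
\[
M(t)=\sup_{t'\leq t}e^{-(t-t')/R}\Big(1/K+\max_{i\text{ alive at }t'}\la x_i(1-x_i)\ra\Big).
\]
Given $t$, take $s=\max(0,\lfloor t-2R\rfloor)$, so that $M_{s,t}\leq e^3M(t)$. Write $M=M(t)$ and $\eps_M=\sqrt{M/K}+M/N$. At each time in $[(t-R)_+,t]$, Lemmas \ref{expansion} and \ref{pedigree}$(ii)$ give
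\[
\la fg^1\cdots g^k\ra-\la fZ^k\ra\prec\sqrt{M/K}+M\sum_{i<j}\Gamma(g^i,g^j).
\]
Averaging a haplotype over the population replaces it by $p$. By Lemma \ref{pedigree}$(i)$, it also replaces each kinship involving that haplotype by $\Op(1/N)$. We average all the haplotypes except at most two, and we sum over the monomials of $\psi$. This gives
\begin{equation}\label{master}
\begin{gathered}
\la\psi(p)\ra-\la\psi(Z)\ra\prec\eps_M,\qquad\la\psi(g-p)\ra\prec\eps_M,\\
\la\psi(g-p)(g'-p)\ra\prec\eps_M+M\Gamma(g,g'),
\end{gathered}
\end{equation}
where $\psi$ is evaluated at $p$ in the last two bounds. We will also use
\begin{align}
&\max\big(|y_i|,\,x_i(1-x_i)\big)\leq x_iq+p(1-x_i)=2pq+(1-2p)y_i,\label{id1}\\
&y_i^2=\tfrac12\big[pq+(1-2p)y_i+(g_i-p)(g_i'-p)\big],\label{id2}\\
&W_i-\Lambda=2\la ay_i\ra+\la\kappa(g_i-p)(g_i'-p)\ra.\label{id3}
\end{align}

Let us show that $M\prec h$. Since $N\geq K^{1/20}-1$ up to time $\zeta$, a quantity that is $\prec\eps_M$ is at most $M/100+K^{-1}\mathsf P$, where $\mathsf P$ is a power of $\log K$. Hence \eqref{master} and \eqref{id1} give, for all $t\leq\zeta$ and $t'\in[(t-R)_+,t]$,
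\[
\max_i\la x_i(1-x_i)\ra(t)\leq2H(t)+\frac{M(t)}{100}+\frac{\mathsf P}K,\qquad H(t')\leq H(t)+\frac{M(t)}{100}+\frac{\mathsf P}K .
\]
For any $t'=t-jR\geq0$, with $j\geq0$ real, we have $M(t')\leq e^jM(t)$. Iterating the second inequality thus gives
\[
H(t')\leq H(t)+e^jM(t)/50+(1+j)\mathsf P/K .
\]
We insert this into the first inequality at time $t'$, multiply by $e^{-j}$ and take the supremum over $t'$. We obtain $M(t)\leq2H(t)+M(t)/20+4\mathsf P/K$, as claimed.

We may therefore replace $M$ by $h$ and $\eps_M$ by $\eps$ in \eqref{master}. Then \eqref{R1} follows from \eqref{id1}. By Lemma \ref{pedigree}$(i)$, all kinships are $\prec1$. Their average over all pairs of haplotypes, or over the pairs $(g_i,g_i')$, is $\prec1/N$. Since $\eps^2+h^2/N\leq C\omega^2$, the bounds \eqref{R2} and \eqref{R3} follow from \eqref{master}, \eqref{id2} and \eqref{id3}. Finally \eqref{R4} follows from \eqref{minpr}, because $w(z_g,z_{g'})=w(Z,Z)+O(K^{-2})=\Lambda+\Op(\eps)$.
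\end{proof}

\subsection{Averaging the associations between loci}

The error in the next proposition is small compared with the main terms even when $N$ is a small power of $K$. This is what will allow us to pass the time $T_*$. Let
\[
\rho=N^{-1/2}\,(H/N+1/K).
\]
The quantities $\omega^2N^{-1/2}$, $\omega^3$, $\omega/K$ and $\eps/N$ are all $O(\rho)$.

\begin{prop}\label{averaging}
For each test function $\varphi$ there is a function $\C$ of the state such that, at regular states,
\begin{equation}\label{avg}
\LL(\la\varphi\ra-\C)=\frac1K\la(bm-apq)\varphi'\ra+\frac{b+\overline D}{4N}\la pq\varphi''\ra+\Op(\rho).
\end{equation}
At these states, $\C\prec\omega\eps$ and $\LL\la\varphi\ra\prec1/N$. Moreover, the predictable bracket of the martingale associated with $\la\varphi\ra-\C$ grows at a rate $\prec\eps^2/N$.
\end{prop}

\begin{proof}
Define the centered quantities $\Wt_i=W_i-\overline W$, $A_i=2\la ay_i\ra$ and $\Phi_i=\la\varphi'y_i\ra$. Set
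\[
X=\av_i\Wt_i\Phi_i,\qquad Y=\av_iA_i\Phi_i,\qquad\C=(X+Y)/b .
\]
By \eqref{R1} and \eqref{R2}, both $X$ and $Y$ are $\prec\omega\eps$.

At a jump, we denote by $*$ the individual who is born or dies. The quantities $y_*$, $\Wt_*$, $A_*$ and $\Phi_*$ are computed with the values of $p$ and $\overline W$ before the jump. The empirical law of the individuals is replaced by $(1-\beta)$ times itself plus $\beta\delta_*$, where $\beta=1/(N+1)$ at a birth and $\beta=-1/(N-1)$ at a death. In particular $p$ becomes $p+\beta y_*$.

Let $\E_*$ be the expectation over the newborn. If its parents are $i$ and $j$, its haplotypes are $g=x_i+\xi$ and $g'=x_j+\xi'$. Given the parents, $\la F\xi\ra$ has second moment $\prec h/K$ for every bounded vector $F$ independent of $\xi$, and $\la|\xi|\ra$ has second moment $\prec h^2$. So \eqref{R1}, \eqref{R2} and \eqref{id3} give
\begin{equation}\label{newborn}
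\E_*\la\psi y_*\ra^2\prec\eps^2,\quad\E_*\la|y_*|\ra^2\prec h^2,\quad\E_*\av_k\la\psi y_*y_k\ra^2\prec\omega^2,\quad\E_*\Wt_*^2\prec\omega^2 .
\end{equation}
The same bounds hold for the average over the possible dying individuals, and the death rates are bounded.

\medskip\noindent\emph{Step 1: the drift of $\la\varphi\ra$.} Its jump is
\begin{equation}\label{jumpphi}
\beta\Phi_*+\tfrac12\beta^2\la\varphi''y_*^2\ra+O(|\beta|^3\la|y_*|\ra).
\end{equation}
We have $\E_*y_*=m(p)/K$. By \eqref{id2}, $\E_*y_*^2=pq/2+O(pq/N+1/K)$ coordinatewise. For deaths we write $D_i=\overline D+\Wt_i$. The first-order terms then sum to $-NX/(N-1)$. For the second-order terms we use \eqref{R3} and $\av_i\Wt_i\la\varphi''y_i^2\ra\prec\omega h$. Altogether,
\begin{equation}\label{step1}
\LL\la\varphi\ra=\frac bK\la m\varphi'\ra-X+\frac{b+\overline D}{4N}\la pq\varphi''\ra+\Op(\rho).
\end{equation}
In particular $\LL\la\varphi\ra\prec1/N$.

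\medskip\noindent\emph{Step 2: the jumps of $X$ and $Y$.} For a family $(B_k)$, let $C^B=\av_kB_ky_k\in\mathbb R^K$. For $B=\Wt$, $A$ or $\Phi$, the coordinates of $C^B$ are $\prec\omega$. After a jump, $X$ and $Y$ take the values
\begin{align*}
X^+&=(1-\beta)\big\la\varphi'(p+\beta y_*)\,(C^{\Wt}+\beta\Wt_*y_*)\big\ra,\\
Y^+&=(1-\beta)\big(\av_kA_k^+\Phi_k^++\beta A_*^+\Phi_*^+\big).
\end{align*}
Here the average is over the population before the jump, and
\[
A_k^+=A_k+2\beta\la\kappa y_*y_k\ra,\qquad\Phi_k^+=\Phi_k+\beta\la\varphi''y_*y_k\ra+O(\beta^2\la|y_*|\ra).
\]
Let $(Q,B,\Psi)$ be either $(X,\Wt,\varphi''C^{\Wt})$ or $(Y,A,\varphi''C^A+2\kappa C^\Phi)$. Expanding in $\beta$ gives
\begin{equation}\label{jumpQ}
Q^+-Q=\beta\big(B_*\Phi_*-Q+\la\Psi y_*\ra\big)+\beta^2\mathcal R_*,
\end{equation}
where $\mathcal R_*=O(\la|y_*|\ra)$ and, more precisely,
\[
\mathcal R_*\prec(\omega+1/N+|B_*|+|\Phi_*|)\la|y_*|\ra+\av_k|\la\kappa y_*y_k\ra\la\varphi''y_*y_k\ra| .
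\]
By \eqref{newborn}, the mean of $|\mathcal R_*|$ is $\prec hN^{-1/2}$. Jumps occur at rate $O(N)$, so $\mathcal R_*$ contributes $\Op(\rho)$ to $\LL Q$.

Since $\la\psi C^By_*\ra=\av_kB_k\la\psi y_*y_k\ra$, the Cauchy--Schwarz inequality shows that $\la\Psi y_*\ra$ has second moment $\prec\omega^4$, at births and at deaths. The bracket in \eqref{jumpQ} has average zero over the living individuals. Its contribution to $\LL Q$ through deaths is therefore
\[
-\frac N{N-1}\av_i\Wt_i\big(B_i\Phi_i+\la\Psi y_i\ra\big)\prec\omega^2\eps+\omega^3 .
\]
At births, $\E_*\la\Psi y_*\ra\prec\omega/K$, and replacing the factor $N/(N+1)$ by $1$ costs $\Op(\omega^2/N)$. We conclude that
\begin{equation}\label{step2}
\LL Q=b\,(\E_*B_*\Phi_*-Q)+\Op(\rho).
\end{equation}

\medskip\noindent\emph{Step 3: the newborn.} Given the parents $i$ and $j$, the means of $A_*$ and $\Phi_*$ are $(A_i+A_j)/2$ and $(\Phi_i+\Phi_j)/2$, up to $O(1/K)$. Their product has average $Y/2+\Op(\rho)$ over $i\neq j$. The loci segregate independently, so the conditional covariance of $A_*$ and $\Phi_*$ is
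\[
\frac1{2K}\big\la a\varphi'\big(x_i(1-x_i)+x_j(1-x_j)\big)\big\ra+O(K^{-2}).
\]
Now $\av_ix_i(1-x_i)=pq-\av_iy_i^2$. Using \eqref{R3}, we obtain
\[
\E_*A_*\Phi_*=Y/2+S+\Op(\rho),\qquad\text{where }S=\la apq\varphi'\ra/(2K).
\]

By \eqref{id3}, $\Wt_*=A_*+(\Lambda-\overline W)+I_*$, with $I_*=\la\kappa(g-p)(g'-p)\ra$. We have $(\Lambda-\overline W)\E_*\Phi_*\prec\eps/K$. By symmetry between the parents,
\[
\E_*I_*\Phi_*=\E_*\big[I_*\la\varphi'(g-p)\ra\big].
\]
Given $i$ and $g$, the mean of $g'-p$ is $-y_i/(N-1)+O(1/K)$. The conditional mean of $I_*$ is thus $\prec h/N+1/K$. Since $\E_*\la\varphi'(g-p)\ra^2\prec\eps^2$, we get $\E_*I_*\Phi_*\prec\rho$. Hence $\E_*\Wt_*\Phi_*=Y/2+S+\Op(\rho)$ as well.

\medskip\noindent\emph{Step 4: conclusion.} Adding the two instances of \eqref{step2} gives $\LL\C=2S-X+\Op(\rho)$. Subtracting this from \eqref{step1} gives \eqref{avg}. Finally, by \eqref{newborn}, \eqref{jumpphi} and \eqref{jumpQ}, the jumps of $\la\varphi\ra$, $X$ and $Y$ have second moment
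\[
\prec N^{-2}(\eps^2+\omega^4+h^2/N^2)\leq3\eps^2/N^2 .
\]
They occur at rate $O(N)$, which gives the bound on the bracket.
\end{proof}

\subsection{The population size and the proof of Theorem \ref{limit}}

Let $\sigma(\eta)=\inf\{t:r_t\leq\eta\}$ and $\sigma=\sigma(K^{-1/8})$.

\begin{lem}\label{track}
W.o.p., $\zeta\geq\sigma\wedge K^2$ and $|cN_t/K-r_t|\leq K^{-1/8}/2$ for all $t\leq\sigma\wedge K^2$.
\end{lem}

\begin{proof}
Let $\Delta=cN/K-r$, so that $\Delta_0=O(1/K)$. We stop the process at $\sigma\wedge\zeta$, or earlier if $|\Delta|$ exceeds $K^{-1/8}/2$. Before this time $cN/K\geq K^{-1/8}/2$, and so $\eps\leq CK^{-1/2}$. By \eqref{R3},
\begin{equation}\label{Dbar}
\overline D=b+\Delta+\Op(K^{-1/2}).
\end{equation}
Since $\LL\Lambda\prec1/N$, it follows that $\LL\Delta=-(cN/K)\Delta+\Op(K^{-1/2})$. The jumps of $\Delta$ are $O(1/N)$ and occur at rate $O(N)$. Hence
\[
\LL\cosh(\sqrt K\Delta)\leq\sqrt K\sinh(\sqrt K\Delta)\,\LL\Delta+CK^{1/8}\cosh(\sqrt K\Delta).
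\]
When $|\Delta|\geq K^{-1/8}/4$, the first term is at most $-C^{-1}K^{1/4}\cosh(\sqrt K\Delta)$, so the right-hand side is negative. Otherwise it is at most $C\sqrt K\exp(K^{3/8}/4)$. By Dynkin's formula and Markov's inequality, w.o.p.\ $|\Delta|$ does not exceed $K^{-1/8}/2$ up to time $\sigma\wedge\zeta$.

Up to that time we then have $N\geq K^{7/8}/C$. By \eqref{R4} we also have $D_i\geq b-K^{-1/8}$ for all $i$. Neither condition in the definition of $\zeta$ can therefore be met before $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Take $t_2\in(t_1,T_*)$ and $0<\eta<\min_{[0,t_2]}cn$. Let $t_K=t_2\wedge(\sigma(\eta)/K)$. On $[0,Kt_K]$, Lemma \ref{track} and \eqref{Dbar} give $N/K=r/c+o(1)$ and $\overline D=b+o(1)$. In Proposition \ref{averaging}, the integrated error is then $\prec K^{-1/2}$, and the corrector and the bracket are $\prec1/K$. So, uniformly in $t\leq t_K$ and in probability,
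\[
\mu_t^K(\varphi)=\mu_0^K(\varphi)+\int_0^t\mu_s^K(\G_{n^K(s)}\varphi)\,ds+o(1),\qquad cn^K(s)=b-d-\mu_s^K(\lambda).
\]
The integrand is bounded, and test functions are dense in $C(\Theta\times[0,1])$. Hence the pairs $(\mu^K_{\cdot\wedge t_K},t_K)$ are tight, with continuous limit paths.

Any limit point $(\tilde\mu,\tilde t)$ solves \eqref{weak} on $[0,\tilde t\,]$, with $c\tilde n=b-d-\tilde\mu(\lambda)\geq\eta$. Moreover $c\tilde n(\tilde t)=\eta$ if $\tilde t<t_2$. By Proposition \ref{wp}, $\tilde\mu=\mu$ on $[0,\tilde t\,]$, and the choice of $\eta$ forces $\tilde t=t_2$. The convergence of $N_{Kt}/K$ follows from Lemma \ref{track}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first show that the decline of a small population is irreversible, because inbreeding outweighs selection.

\begin{lem}\label{mono}
Assume \eqref{M}. There exist $\eta_0,c_0>0$ with the following property. Let $S\leq S'\leq\zeta$ be stopping times such that $|r|\leq\eta_0$ and $N\leq\eta_0K$ on $[S,S')$. Then, with probability tending to $1$, for all $t\in[S,S']$,
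\[
r_t\leq r_S+K^{-1/15}-c_0U_t,\qquad\text{where }U_t=\int_S^t\Big(\frac{H_s}{N_s}+\frac1K\Big)ds .
\]
\end{lem}

\begin{proof}
By \eqref{M} and compactness, there are $c_1,\eta_0>0$ such that, for large $K$, $\la am\ra\geq c_1$ whenever $|r|\leq\eta_0$. We apply Proposition \ref{averaging} to $\varphi=\lambda$, for which $\varphi'=2a$ and $\varphi''=2\kappa$. After decreasing $\eta_0$ if necessary, we have on $[S,S')$
\[
\LL(\Lambda-\C)\geq\frac{2bc_1}K+\Big(\frac{b\min_\Theta\kappa}{2N}-\frac{2\bar a^2}K\Big)H+\Op(\rho)\geq2c_0\Big(\frac HN+\frac1K\Big).
\]
Here we used that $N\geq K^{1/20}$. For the same reason $\C\prec K^{-3/40}=o(K^{-1/15})$, and the martingale part $\mathcal M_t$, started at time $S$, has bracket $\prec K^{-1/10}U_t$.

Let $x=K^{-1/15}/2$. For each $j\geq0$, apply Doob's inequality to $\mathcal M$ stopped when $x+c_0U$ reaches $2^{j+1}x$. This gives
\[
\mathbb P\big(\exists t:|\mathcal M_t|\geq x+c_0U_t\big)\prec\sum_{j\geq0}\frac{K^{-1/10}\,2^{j+1}x}{(2^jx)^2}\prec K^{-1/30},
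\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{limit}, $\mathbb P(\mathcal T_K>Kt_1)\to1$ for every $t_1<T_*$. It remains to prove the upper bound when $T_*<\infty$. All the statements below hold with probability tending to $1$.

\medskip\noindent\emph{Step 1: reaching the size $K^{7/8}$.} Fix $\eta>0$ with $2\eta\leq\eta_0$ and $3\eta\leq c\eta_0$. There is $t_1<T_*$ with $cn(t_1)<\eta$, so $\sigma(\eta)\leq KT_*$. Apply Lemma \ref{mono} from time $\sigma(\eta)$ until $\sigma\wedge K^2$, or until $r$ reaches $2\eta$ if this comes first. Its hypotheses hold by Lemma \ref{track}. It shows that $r$ does not reach $2\eta$. Since $r>0$ before $\sigma$, it also shows that
\[
\sigma\leq K(T_*+2\eta/c_0).
\]
By Lemma \ref{track}, $N_\sigma$ is of order $K^{7/8}$.

\medskip\noindent\emph{Step 2: the collapse.} Let $\tau$ be the first time $t\geq\sigma$ at which $t=\zeta$, or $N\geq\eta_0K$, or $r\geq\eta_0$, or $r\leq-K^{-1/40}$. Lemma \ref{mono} gives
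\begin{equation}\label{collapse}
r\leq2K^{-1/15}\ \text{ on }[\sigma,\tau],\qquad c_0\int_\sigma^\tau\Big(\frac{H_s}{N_s}+\frac1K\Big)ds\leq2K^{-1/40}.
\end{equation}
In particular $\tau-\sigma=o(K)$. On $[\sigma,\tau]$ we have $\eps\leq CK^{-1/20}$, so \eqref{R4} and \eqref{collapse} give
\[
D_i\geq b+cN/K-K^{-1/40}\quad\text{for all }i .
\]
Thus $\min_iD_i>b-1/R$. Also, by comparison with a random walk above the level $\eta_0K/2$, $N$ does not reach $\eta_0K$. Only two cases remain:
\[
\text{(A)}\quad r_\tau\leq-K^{-1/40},\qquad\qquad\text{(B)}\quad N_\tau\leq K^{1/20}.
\]

\medskip\noindent\emph{Step 3: the last generations.} The function $w$ is affine in each argument. So $w(z_g,z_{g'})$ is at least the minimum of $w$ over pairs of founders. Let $s\in[\sigma,\tau]$ satisfy $s\geq\tau-K^{1/8}$. We use \eqref{R4} at time $s$, and \eqref{minpr}, which remains valid after $\zeta$. Every individual alive at a time in $[\tau,(\tau+K^{1/8})\wedge\mathcal T_K]$ then satisfies
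\begin{equation}\label{last}
D_i\geq d+W_i\geq b-r_s-(\log K)^C\big(\eps_s+K^{-1/4}\big).
\end{equation}

In case (A), take $s=\tau$. Then $D_i\geq b+K^{-1/40}/2$. As long as this bound holds, $N$ is dominated by a linear birth-and-death process started at the stopping time $\tau$. The mean of this process after a time $K^{1/8}$ is at most $2n_0K\exp(-K^{1/10}/2)$, which tends to $0$.

In case (B), we can choose $s$ with $\eps_s\leq CK^{-1/8}$. Indeed, if $\tau-\sigma\leq K^{1/8}$, we take $s=\sigma$. Otherwise \eqref{collapse} provides a time $s\in[\tau-K^{1/8},\tau]$ with $H_s/N_s\leq K^{-1/8}$. Now \eqref{last} gives $D_i\geq b-\chi$, with $\chi=3K^{-1/15}$. A linear birth-and-death process with rates $b$ and $b-\chi$, started from one individual, survives until time $t$ with probability
\[
\frac{\chi}{b-(b-\chi)e^{-\chi t}}\leq\frac{\chi+1/t}b .
\]
The dominating process started at time $\tau$ thus survives for a time $K^{1/8}$ with probability at most $K^{1/20}(\chi+K^{-1/8})/b$, which tends to $0$.

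In both cases $\mathcal T_K\leq\tau+K^{1/8}\leq K(T_*+3\eta/c_0)$. Since $\eta$ is arbitrarily small, the theorem is proved.
\end{proof}

\section{The extinction vortex}\label{vortex}

Taking $\varphi=\lambda$ in \eqref{weak} gives
\begin{equation}\label{nprime}
-c\,n'(t)=2b\,\mu_t(am)-2\mu_t(a^2pq)+\frac b{n(t)}\,\mu_t(\kappa pq).
\end{equation}
The three terms describe mutation, selection and inbreeding. We now determine when their balance leads to extinction.

For $v>0$, the unique invariant law of $\G_n$ at a locus of type $\theta$ is Wright's law
\[
\Pi_{n,\theta}(dp)\ \propto\ p^{2nu-1}(1-p)^{2nv-1}e^{-n\lambda(\theta,p)/b}\,dp .
\]
Let $\overline\Lambda(n)=\iint\lambda\,d\Pi_{n,\theta}\,d\nu(\theta)$ be the corresponding load. Self-consistency conditions between such a load and the population size have been used as approximations, for instance by \citet{SOB}. In part $(iii)$ below the condition is exact.

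\begin{thm}\label{thmvortex}
\begin{description}
\item[$(i)$] If $v=0$ and $\lambda_1>b-d$, then $T_*<\infty$ for all $c>0$ and $u>0$.
\item[$(ii)$] Assume that $\kappa\leq\alpha$ on $\Theta$, that is, all dominance coefficients are at least $1/3$. Then $n(t)$ is nonincreasing in $t$, $d$ and $c$, and $T_*$ is nonincreasing in $d$ and $c$.
\item[$(iii)$] Assume that $\kappa\leq\alpha$ on $\Theta$, that $v>0$ and that \eqref{M} holds. Then
\[
T_*=\infty\quad\Longleftrightarrow\quad cn+\overline\Lambda(n)\leq b-d\ \text{ for some }n>0 .
\]
\item[$(iv)$] Assume that $v=0$, that $\nu$ is a Dirac mass, and that $\lambda_1>b-d$. With $n_f=(b-d-\lambda_1f)/c$,
\[
\lim_{u\to0}uT_*=\frac1b\int_0^{(b-d)/\lambda_1}\Big(\int_0^1e^{n_f\lambda(p)/b}\,dp\Big)\frac{df}{1-f}.
\]
\end{description}
\end{thm}

In the setting of $(iii)$, let
\[
c_*=\sup_{n>0}\frac{b-d-\overline\Lambda(n)}n .
\]
By Theorem \ref{main}, the population dies out in a time of order $K$ if $c>c_*$, and survives much longer if $c<c_*$. The threshold is finite if $\lambda_1>b-d$. Indeed, \eqref{M} applied to a law carried by $p\in\{0,1\}$ gives $\overline\Lambda(0+)=\lambda_1u/(u+v)>b-d$. It is positive if $2bu<b-d$, since Laplace's method gives $\limsup_{n\to\infty}\overline\Lambda(n)\leq2bu$.

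In $(iv)$, $f$ is the fraction of loci at which the mutation is fixed. The inner integral is the factor by which selection slows down fixations, and it decreases as $f$ grows. This is the acceleration found by \citet{Coron}, here for a large population and any scaled selection strength. The formula is of the type proposed by \citet{Lande}.

\medskip
We first need a comparison lemma, in the spirit of \citet{Hajek}. For two laws with first marginal $\nu$, we write $\mu\preceq\tilde\mu$ if, for $\nu$-almost every $\theta$, every nondecreasing convex function of $p$ has a conditional mean under $\mu$ that is at most its conditional mean under $\tilde\mu$.

\begin{lem}\label{comparison}
Assume that $\kappa\leq\alpha$ on $\Theta$. Let $(n,\mu)$ and $(\tilde n,\tilde\mu)$ solve \eqref{MV} with parameters $(d,c)$ and $(\tilde d,\tilde c)$, where $d\leq\tilde d$, $c\leq\tilde c$ and $\mu_0\preceq\tilde\mu_0$. Then $T_*\geq\tilde T_*$, and $n(t)\geq\tilde n(t)$ and $\mu_t\preceq\tilde\mu_t$ for all $t<\tilde T_*$.
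\end{lem}

\begin{proof}
The drift $bm-apq$ has second derivative $2(\alpha-\kappa)+6\kappa p\geq0$. Its flow on $[0,1]$ is therefore increasing and convex in the initial point, and preserves the cone of nondecreasing convex functions. The neutral Wright--Fisher semigroup also preserves this cone, because it is a limit of iterated Bernstein operators. By Jensen's inequality, its action on a convex function is nondecreasing in time.

By Trotter's product formula \citep[Section 1.6]{EK}, the semigroup of $\G_n$ thus preserves the cone, and its action on the cone is nonincreasing in $n$. Let $\mu_t[n,\mu_0]$ be the solution of \eqref{weak} for a prescribed function $n$. Approximating by step functions with Proposition \ref{wp}$(i)$, we obtain
\begin{equation}\label{order}
n\geq\tilde n\ \text{ and }\ \mu_0\preceq\tilde\mu_0\quad\Longrightarrow\quad\mu_t[n,\mu_0]\preceq\mu_t[\tilde n,\tilde\mu_0].
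\end{equation}

Now consider the two solutions of \eqref{MV} on a compact interval where both exist. The function $\lambda$ is increasing and convex in $p$. Proposition \ref{wp}$(i)$ and \eqref{order} give
\[
\mu_t(\lambda)\leq\mu_t[n\vee\tilde n,\mu_0](\lambda)+C\int_0^t(\tilde n-n)_+\,ds\leq\tilde\mu_t(\lambda)+C\int_0^t(\tilde n-n)_+\,ds .
\]
Since $c(\tilde n(t)-n(t))\leq\mu_t(\lambda)-\tilde\mu_t(\lambda)$, Gronwall's lemma yields $n\geq\tilde n$. The other claims follow from \eqref{order} and Proposition \ref{wp}$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvortex}]
$(i)$ Let $\gamma=4\bar an_0/b$. For $n\leq n_0$ we have $\G_ne^{\gamma p}\geq bu\gamma(1-p)$. For $t<T_*$,
\begin{equation}\label{room}
2\bar a\,\E(1-P_t)\geq\lambda_1-\mu_t(\lambda)\geq\lambda_1-b+d>0 .
\end{equation}
It\^o's formula then gives $T_*\leq2\bar ae^\gamma/(bu\gamma(\lambda_1-b+d))$.

$(ii)$ Monotonicity in $d$ and $c$ is contained in Lemma \ref{comparison}. The initial law $\nu\otimes\delta_0$ is minimal for $\preceq$. Comparing the solution with its time shifts shows that $n$ is nonincreasing and that $\mu_t$ is nondecreasing for $\preceq$.

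$(iii)$ Suppose that $cn_1+\overline\Lambda(n_1)\leq b-d$. The constant $n_1$ and the law $\nu(d\theta)\Pi_{n_1,\theta}(dp)$ form a stationary solution of \eqref{MV} with death rate $\tilde d=b-cn_1-\overline\Lambda(n_1)\geq d$. Lemma \ref{comparison} gives $T_*=\infty$.

Conversely, suppose that $T_*=\infty$, and let $n_\infty=\lim_{t\to\infty}n(t)$. By \eqref{M}, compactness and \eqref{nprime}, $n'$ is bounded above by a negative constant when $n$ is small. Hence $n_\infty>0$. The conditional moments of $P_t$ given $\theta$ are nondecreasing in $t$, so $\mu_t$ converges. By \eqref{weak}, its limit is invariant for $\G_{n_\infty}$. Thus $cn_\infty+\overline\Lambda(n_\infty)=b-d$.

$(iv)$ With $\gamma$ as in $(i)$, the function $\chi(p)=1+(e^\gamma-1)p-e^{\gamma p}$ lies between two positive multiples of $pq$. For $n\leq n_0$ it satisfies $\G_n\chi\leq bue^\gamma-\bar a\gamma pq$. Therefore $\mu_t(pq)\leq Cu$ for all $t<T_*$.

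Fix a small $\eta>0$. As long as $n\geq\eta$, Equation \eqref{nprime} gives $n'=O(u)$. Consider the fixation probability of \citet{Kimura62},
\[
\psi_n(p)=\int_0^pe^{n\lambda(x)/b}dx\Big/\int_0^1e^{n\lambda(x)/b}dx .
\]
It satisfies $\G_n\psi_n=bu(1-p)\psi_n'$. Each of the functions
\[
\psi_n-p,\qquad\partial_n\psi_n,\qquad(1-p)(\psi_n'-\psi_n'(0)),\qquad\lambda-\lambda_1p
\]
is $O(pq)$. So $f(t)=\mu_t(\psi_{n(t)})$ satisfies
\[
n(t)=n_{f(t)}+O(u),\qquad f'=bu(1-f)\,\psi_{n_f}'(0)+O(u^2).
\]
Hence $u$ times the first time at which $n=\eta$ converges to the expression in $(iv)$, with the outer integral restricted to $\{n_f\geq\eta\}$.

If $\eta\leq b\kappa/(2\bar a^2)$, then from that time on \eqref{nprime} and \eqref{room} give $n'\leq-u/C$, with $C$ independent of $\eta$ and $u$. The remaining lifetime is at most $C\eta/u$. We conclude by letting $\eta\to0$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{wp}}\label{app}

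$(i)$ A solution of \eqref{weak} is given by the law of the one-dimensional diffusion in \eqref{MV}. Any solution has first marginal $\nu$. For $\nu$-almost every $\theta$, its conditional moments $m_k(t)=\int p^k\mu_t(dp\,|\,\theta)$ have versions that satisfy, in integrated form,
\[
m_k'=\beta_k(m_{k-1}-m_k)-k(bv+\alpha)m_k+k(\alpha-\kappa)m_{k+1}+k\kappa m_{k+2},
\]
where $\beta_k=bk(k-1)/(2n)+buk$. Since $n\leq n_0$ and $u>0$, we have $\beta_k\geq\beta k^2$ for a constant $\beta>0$.

Let $\Delta_k=|m_k-\tilde m_k|$, so that $\Delta_0=0$. For almost every $t$,
\[
\Delta_k'\leq\beta_k(\Delta_{k-1}-\Delta_k)+\bar ak(\Delta_{k+1}+\Delta_{k+2})+bk^2|1/n-1/\tilde n| .
\]
Fix an integer $j>\max(2,2\bar a/\beta)$, and let $S=\max_{k\geq1}\Delta_k/k^j$. The maximum is attained because $\Delta_k\leq1$. The functions $\Delta_k/k^j$ are uniformly Lipschitz in time. So $S$ is Lipschitz, and almost everywhere its derivative is that of $\Delta_k/k^j$ for a maximizing index $k$. For such an index,
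\[
S'\leq S\Big[-\beta k^2\big(1-(1-1/k)^j\big)+2\bar ak(1+2/k)^j\Big]+b\,|1/n-1/\tilde n| .
\]
The bracket is equivalent to $(2\bar a-\beta j)k$ as $k\to\infty$, so it is bounded above. Gronwall's lemma gives
\[
S(t)\leq Ce^{Ct}\int_0^t|1/n-1/\tilde n|\,ds,
\]
uniformly in $\theta$. This proves the estimate, and uniqueness follows by taking $\tilde n=n$.

$(ii)$ Consider the map $n\mapsto(b-d-\mu_\cdot[n,\mu_0](\lambda))/c$. Its values are at most $n_0$. On functions that are bounded below by a positive constant, it produces Lipschitz functions of time, and by $(i)$ it is a contraction over short time intervals. Picard iteration gives a unique local solution. This solution can be continued as long as $n$ stays bounded away from $0$. \hfill$\square$

\end{document}
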